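# Polynomial-time preparation of incommensurate Bose–Hubbard systems with a moving leaky barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

Moving optical barriers have been used to dope bosonic Mott insulators of up to six atoms, but there is no guarantee that closed compression remains adiabatic in larger systems. Here, we prove such a guarantee for a barrier that exchanges atoms with a condensate. The barrier uncovers the lattice site by site, and only one site is coupled to the condensate at any time. For any repulsive interaction, lattice geometry and external potential, and for most chemical potentials, the many-body gap stays above an inverse polynomial throughout the sweep. The ground state with a prescribed atom number is therefore prepared in a time polynomial in the system size and in the inverse charge gap of that state alone. The proof rests on a new inequality: a partly driven lattice has a gap at least polynomial in the gap of its undriven part, whatever the barrier potential on the driven sites. The result establishes the scaling, but its exponents are too large for practical estimates.

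## Introduction

Quantum-gas microscopes allow the potential seen by lattice atoms to be shaped on the scale of a single site. Di Carli et al. [1] used this to control the filling of 1D Bose gases. They confined up to six atoms between two barriers, moved one barrier inwards in the superfluid regime, and returned to strong interactions with fewer sites than atoms. Adiabaticity was supported by comparison with exact numerics. Larger systems and hole doping were left to future experiments with weaker confinement.

The theoretical obstacle to scaling is the gap along the path. When two distant regions become resonant, the splitting can be exponentially small in their distance. Adiabatic doping of larger systems has been studied numerically for fermions [2], moving fronts have been analysed in solvable models [3,4], and loading from a coherent reservoir has been simulated for small Bose–Hubbard lattices [5]. The closest rigorous results are recent and come from Lee–Yang theory. They give a gap proportional to the applied field for a large class of qubit Hamiltonians [6,7] and for finite spins [8]. These bounds need a field on every site and give no information once one site is left undriven.

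In this work, we show that a drive at the moving barrier is enough, and we treat bosons with unbounded occupation. To our knowledge, this is the first proof that control confined to a moving barrier prepares Bose–Hubbard ground states efficiently at arbitrary coupling. It covers particle and hole doping, traps and disorder, and any dimension.

## Preparation with a leaky barrier

We consider $L$ sites with

$$
H_{\rm BH}=-\sum_{i<k}J_{ik}(a_i^\dagger a_k+{\rm h.c.})+\frac U2\sum_i n_i(n_i-1)+\sum_i\epsilon_i n_i ,
$$

where $J_{ik}=J_{ki}\ge0$, $U>0$ and the $\epsilon_i$ are arbitrary. We set $U=\hbar=1$. The lattice is connected, and the sites are numbered so that each region $A_j=\{1,\dots,j\}$ is connected.

The barrier adds potentials $W_i\ge0$. Tunnelling to a condensate with chemical potential $\mu$ adds a coherent drive $\lambda_i\ge0$:

$$
H=H_{\rm BH}-\mu\hat N+\sum_iW_in_i-\sum_i\lambda_i(a_i+a_i^\dagger).\tag{1}
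$$

We fix a leak amplitude $0<\lambda\le1$ and a barrier height $W$. Initially the lattice is empty, with $W_i=W$ and $\lambda_i=0$ everywhere. For $j=1,\dots,L$, three linear ramps of equal duration are performed:

1. The leak $\lambda_j$ is opened from $0$ to $\lambda$.
2. The barrier $W_j$ is lowered from $W$ to $0$.
3. The leak $\lambda_j$ is closed.

Our gap bound also allows soft barriers. We call a configuration *admissible* if all $\lambda_i\le\lambda$ and, for some $0\le j\le L$, the barrier vanishes on $A_j$ and every other site is either *leaky* ($\lambda_i=\lambda$) or *blocked* ($W_i\ge W$). The potential on leaky sites is unrestricted. Every configuration in the sweep is admissible.

**Theorem 1.** *Let $I$ be an interval of chemical potentials of length $\delta$. Let $K\ge1$ bound $\sum_kJ_{ik}$ and $|\epsilon_i-\mu|$ for all $i$ and all $\mu\in I$. For $0<\eta<1$, set*

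$$
g=\frac{\eta\,\delta}{20KL^2},\qquad \gamma=\frac{c\,\lambda\,g^{26}}{K^{62}L^{37}},\qquad W=\Big(\frac{100K^2L}{\gamma}\Big)^2 .\tag{2}
$$

*For all $\mu\in I$ outside a set of length at most $\eta\delta$, the following hold.*

*(a) Every admissible Hamiltonian has a unique ground state and a gap of at least $\gamma$.*

*(b) A sweep of duration $T=CK^{10}L^8/(\gamma^7\eta)$ ends within distance $\eta$, up to a phase, of the ground state of $H_{\rm BH}-\mu\hat N$.*

*(c) Statement (b) also holds in the number-conserving model in which the reservoir is one non-interacting mode that initially holds $M\ge(150KL^2/\gamma)^2$ atoms.*

Here and below, $c$ and $C$ are positive absolute constants. No gap is assumed at any stage, and the schedule depends on the couplings only through the bound $K$.

## Energy gap vs drive amplitude

Intuitively, a level far from the barrier hardly moves during the sweep, so a typical $\mu$ avoids it. A level that does move has weight at the barrier, where the leak can fill it. The proof does not follow individual levels. It uses three statements, derived in the Methods. The gap is always the difference of the two lowest eigenvalues, counted with multiplicity.

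The first statement transfers a gap from one range of drive amplitudes to all others.

**Proposition 2.** *Let $\lambda_i=\lambda_i^0+z\ell_i$ with $\lambda_i^0,\ell_i\ge0$, and let $\Delta(z)$ be the gap of Eq. (1). If $\Delta(z)\ge\Gamma$ for $s\le z\le2s$, then for every other $z>0$,*

$$
\Delta(z)\ge\frac\Gamma5\min\Big\{\frac zs,\frac{2s}z\Big\}.
$$

That the gap is a superharmonic function of a complex field is a classical consequence of the Lee–Yang theorem [9,10]. We use a quantitative form of this idea in which $\ell_i$ may vanish on most sites.

The second statement is the central one. It shows that driven sites can be removed from the problem at polynomial cost.

**Proposition 3.** *Let $A$ be any set of sites. Suppose that $W_i=0$ and $\lambda_i\le\lambda$ on $A$, and that $\lambda_i=\lambda$ elsewhere, with arbitrary $W_i\ge0$. If $H_{\rm BH}-\mu\hat N$ restricted to $A$ has a gap of at least $g\le1$, then $H$ has a gap of at least $2\gamma$, with $\gamma$ given in terms of $g$ by Eq. (2).*

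To prove it, we make the drive outside $A$ very strong. Those sites then act on $A$ as classical sources, whose effect is controlled by Proposition 2. A second use of Proposition 2 returns to the physical amplitude $\lambda$. The strong drive appears only in the proof.

Proposition 3 replaces a continuous path by the $L$ undriven regions $A_j$. Their gaps are controlled by the addition energies $\mu_N=E_N-E_{N-1}$, where $E_N$ is the $N$-atom ground energy of $H_{\rm BH}$ on the region.

**Proposition 4.** *On a connected region, $\mu_N$ is non-decreasing in $N$. The gap of $H_{\rm BH}-\mu\hat N$ is at least the distance from $\mu$ to the nearest addition energy.*

The interval $I$ contains only polynomially many addition energies of the regions $A_j$, so most values of $\mu$ are far from all of them.

## Atom number and incommensurate fillings

By Proposition 4, the ground state has exactly $N$ atoms for $\mu_N<\mu<\mu_{N+1}$. The width of this window is the charge gap

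$$
\Delta_{\rm c}=E_{N+1}+E_{N-1}-2E_N .
$$

Taking this window as $I$ in Theorem 1 gives the following.

**Corollary 5.** *Let $\Delta_{\rm c}>0$, and draw $\mu$ uniformly from $(\mu_N,\mu_{N+1})$. With probability at least $1-\eta$, the sweep prepares the $N$-atom ground state to accuracy $\eta$ in a time polynomial in $L$, $K$, $1/\lambda$, $1/\Delta_{\rm c}$ and $1/\eta$.*

The atom number is set by $\mu$ and need not be fixed when the atoms are loaded. If $\mu$ is specified only to a tolerance $\delta$, no knowledge of any gap is required.

As an example, consider a uniform open chain of even length with $U\ge84J$, which includes the strongly interacting regime of Ref. [1]. The incommensurate fillings $L<N<2L$ occupy an interval of chemical potentials of length at least $2J$, independent of $L$ (Supplementary Information). Doped insulators of arbitrary size are therefore prepared in polynomial time without further assumptions.

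## Discussion

We have shown that a moving barrier with a local leak prepares Bose–Hubbard ground states in polynomial time. Compared with the demonstration in Ref. [1], the guarantee holds for any size, filling and interaction strength, and it needs no compensation of the trap. Compared with Refs. [6–8], it needs a drive on only one site at a time.

The result has three limitations. First, it is a theorem for the single-band model with an ideal condensate, so it does not settle the scaling of the closed compression used in Ref. [1]. Second, we have not proved that every individual $N$ has an inverse-polynomial charge gap; the unconditional statement concerns most $\mu$. Third, the exponents and constants in Eq. (2) are far too large to guide an experiment. Most of the loss arises in the passage through strong drive, and avoiding this step is the natural route to realistic bounds.

## Methods

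### Basic estimates

Let $E_0$ be the ground energy of Eq. (1), $b=\max_i\lambda_i$ and $R=K+b^{2/3}$. The tunnelling term is bounded in modulus by $K\hat N$, and $\pm(a+a^\dagger)\le n/\beta+\beta$ for every $\beta>0$. Choosing $\beta=b^{1/3}$ gives

$$
H\ge\sum_i\big(\tfrac12n_i^2-\tfrac52Rn_i-R^2+W_in_i\big).
$$

The vacuum has zero energy, so $E_0\le0$. Completing the square gives

$$
\begin{aligned}
\textstyle\sum_i(R+W_i)n_i&\le H-E_0+8R^2L,\\
\hat N+L&\le H-E_0+9RL,\\
\hat N^2&\le4L\,(H-E_0+8R^2L).
\end{aligned}\tag{3}
$$

In particular, the spectrum is discrete, and without drive every ground state has at most $8KL$ atoms.

We also use a consequence of the min–max principle. If $H$ has a gap of at least $\Gamma\le1$ and $\pm Y\le\theta(H-E_0+B)$ with $\theta<1$, then

$$
{\rm gap}(H+Y)\ge\Gamma-\theta(1+2B).\tag{4}
$$

### Zero-free polynomials

We represent $a_i^\dagger$ by $w_i$ and $a_i$ by $\partial_i$, so that the Fock state $|n\rangle$ is $w^n/\sqrt{n!}$. A polynomial is *stable* if it has no zero when all its variables have positive real part. This formulation of Lee–Yang theory follows Refs. [11,12]. For stable $p$, factorising in $w_i$ shows that ${\rm Re}(\partial_ip/p)\ge0$ on this domain. The following operations preserve stability, also in the presence of spectator variables.

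*Drive.* For $\tau>0$ and ${\rm Re}\,\lambda_i>0$, both $1+\tau\lambda_iw_i$ and $1+\tau\lambda_i\partial_i$ do so. Indeed, the product of $\lambda_i$ with a number of non-negative real part is never a negative real. Letting $\tau\to\infty$, Hurwitz's theorem shows that derivatives of stable polynomials are stable or zero.

*Tunnelling.* Its exponential acts as $p(w)\mapsto p(e^{\tau J}w)$. The matrix $e^{\tau J}$ is non-negative with positive diagonal, so it maps the domain into itself.

*On-site energy.* Its exponential is a positive rescaling of $w_i$ combined with $w_i^n\mapsto q^{n^2}w_i^n$, where $0<q<1$. By Laguerre's theorem, $\sum_n\binom dnq^{n^2}w^n$ has only negative zeros [13]. Szegő's composition theorem (Ref. [14], Theorem 16,1) then shows that this map keeps the zeros of a polynomial of degree $d$ in the closed left half-plane.

Write $H=H_{\rm d}-H_J-\sum_i\lambda_i(a_i+a_i^\dagger)$ with $H_{\rm d}$ diagonal, and define

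$$
F_\tau=e^{-\tau H_{\rm d}}e^{\tau H_J}\prod_i(1+\tau\lambda_ia_i^\dagger)(1+\tau\lambda_ia_i).
$$

The matrix elements of $(F_{t/r})^r$ converge as $r\to\infty$ to

$$
G_t(m,n)=\langle m|e^{-tH}|n\rangle ,
$$

also for complex drives. To see this, note that $G_t$ is entire in the $\lambda_i$, because the drive has relative bound zero [15]. Each Taylor coefficient involves finitely many atom-number sectors and converges by the Lie–Trotter formula.

For a uniform bound, use the sum of the norms of the atom-number components. Acting on sector $N$, the drive factors change $N$ by at most $L$ and increase this norm by at most $\exp(2\tau L\max_i|\lambda_i|\sqrt{N+L})$. The other two factors have norm at most $\exp[-\tau(N'^2/2L-3KN')]$ on sector $N'$. Hence $\|F_\tau\|\le e^{C'\tau}$, with $C'$ independent of $\tau$ and locally uniform in the drives. Vitali's theorem gives the convergence.

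Now let all ${\rm Re}\,\lambda_i>0$. The polynomial $p=\partial^m(F_{t/r})^rw^n$ is stable or zero, so ${\rm Re}(\bar p\,\partial_ip)\ge0$ at $w=0$ by continuity. In the limit,

$$
{\rm Re}\big[\,\overline{G_t(m,n)}\,G_t(m+e_i,n)\big]\ge0,\tag{5}
$$

where $e_i$ adds one atom on site $i$.

### Proof of Proposition 2

The eigenvalues are continuous in the drives, so we may assume that all $\lambda_i^0>0$. For real $z>0$, all $G_t(m,n)$ are then positive. By the Perron–Frobenius theorem, the ground state $\psi$ is unique and strictly positive.

Fix $z_*>0$, and let $\phi$ be a real first excited state at $z_*$. The ratio $\phi/\psi$ is not constant, so it differs on some pair $m$ and $m'=m+e_i$. Define

$$
f_t(z)=\frac12\left[\frac{G_t(m',m')-G_t(m,m')}{G_t(m',m')+G_t(m,m')}-\frac{G_t(m',m)-G_t(m,m)}{G_t(m',m)+G_t(m,m)}\right].
$$

By Eq. (5), each fraction has modulus at most one for ${\rm Re}\,z>0$. Its singularities are thus removable, and $f_t$ is analytic there with $|f_t|\le1$. Combining the fractions gives

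$$
f_t=\frac{G_t(m,m)G_t(m',m')-G_t(m,m')G_t(m',m)}{[G_t(m',m')+G_t(m,m')]\,[G_t(m',m)+G_t(m,m)]}.
$$

For real $z$, let $\psi_\alpha$ be real eigenvectors with energies $\mathcal E_\alpha$. The numerator equals

$$
\sum_{\alpha<\beta}e^{-t(\mathcal E_\alpha+\mathcal E_\beta)}\big[\psi_\alpha(m)\psi_\beta(m')-\psi_\alpha(m')\psi_\beta(m)\big]^2,\tag{6}
$$

and the squared brackets sum to one. The denominator lies between $\psi(m)^2\psi(m')^2e^{-2tE_0}$ and $4e^{-2tE_0}$. Consequently,

$$
|f_t|\le C_1e^{-t\Gamma}\ \text{ on }[s,2s],\qquad f_t(z_*)\ge C_2e^{-t\Delta(z_*)},
$$

with $C_1,C_2>0$ independent of $t$. Consider

$$
v(z)=\frac2{\pi^2}\int_s^{2s}\ln\left|\frac{z+y}{z-y}\right|\frac{dy}y .
$$

This function is continuous on the closed right half-plane and harmonic off $[s,2s]$. It vanishes on the imaginary axis and at infinity. It is at most one on $[s,2s]$, since the integral over all $y>0$ equals $\pi^2/2$.

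For large $t$, the maximum principle for subharmonic functions gives

$$
\ln|f_t(z)|\le-(t\Gamma-\ln C_1)\,v(z).
$$

Dividing by $t$ and letting $t\to\infty$ yields $\Delta(z_*)\ge\Gamma v(z_*)$. Finally, for real $z$ the logarithm in $v$ is at least $2\min\{z/y,y/z\}$. Hence $v(z)\ge(2/\pi^2)\min\{z/s,2s/z\}$ outside $[s,2s]$, which proves the proposition.

### Proof of Proposition 3

**Arbitrary drives on $A$.** Let $H_A(\lambda')$ be the Hamiltonian on $A$ with drives $\lambda_i'\ge0$ of maximum $b$, and let $\Delta_A$ be its gap. The drive term is bounded in modulus by $b(\hat N_A+L)$. Equations (3) and (4) give $\Delta_A\ge g-19bKL\ge g/2$ for $b\le b_0=g/(40KL)$. Applying Proposition 2 along the ray through $\lambda'$, with $s=b_0/2$, gives for all $b$

$$
\Delta_A\ge\frac{g^2}{400KL\max\{b,1\}}.\tag{7}
$$

This settles the case in which the complement $S$ of $A$ is empty. Otherwise, we set the drive on $S$ to $z\in[x^3,2x^3]$, where

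$$
x=\big(4\times10^8K^5L^3/g^2\big)^3,\qquad\Omega=x^2/2 .
$$

**One strongly driven site.** For $k\in S$, put $\tilde\epsilon_k=\epsilon_k+W_k-\mu\ge-K$. Choose $\beta_k>0$ with $\beta_k(\beta_k^2+\tilde\epsilon_k-\frac12)=z$, and define $\Omega_k=z/\beta_k$ and $d_k=a_k-\beta_k$. Then

$$
\beta_k\le2x,\qquad\Omega_k\ge\Omega,\qquad\beta_k^2\le\Omega_k+\tfrac32K\le\tfrac32\Omega_k ,
$$

for every value of $W_k$. Up to a constant, the on-site Hamiltonian is

$$
h_k=\tfrac12(n_k-\beta_k^2)^2+\Omega_kd_k^\dagger d_k .
$$

The coherent state $|\beta_k\rangle$ has energy $\beta_k^2/2\le3\Omega_k/4$, while the second eigenvalue is at least $\Omega_k$. Let $h^0$ be $\sum_kh_k$ shifted to have ground energy zero. It has a gap of at least $\Omega/4$, and

$$
D_0:=\sum_{k\in S}d_k^\dagger d_k\le h^0/\Omega+L .
$$

**Tunnelling within $S$.** We substitute $a_k=\beta_k+d_k$ and drop the constant. The remaining tunnelling terms are bounded in modulus by

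$$
KD_0+2Kx(D_0+L)\le\kappa\,(h^0+2L\Omega),\qquad\kappa=\frac{6K}x\le\frac1{40L}.
$$

Let $h$ be the full Hamiltonian on $S$, shifted to have ground energy zero. By min–max, its gap is at least $(1-\kappa)\Omega/4-\Omega/10\ge\Omega/8$, and $h^0\le2h+\Omega/5$. Thus $D_0\le2h/\Omega+2L$.

The ground state $\chi$ of $h$ is positive, so $\alpha_k=\langle\chi|a_k|\chi\rangle\ge0$. Moreover, $\sum_k(\alpha_k-\beta_k)^2\le\langle\chi|D_0|\chi\rangle\le2L$, and hence $\alpha_k\le3x$. With $\tilde d_k=a_k-\alpha_k$, we obtain

$$
D:=\sum_{k\in S}\tilde d_k^\dagger\tilde d_k\le4h/\Omega+8L .
$$

Let $P=|\chi\rangle\langle\chi|$ and $Q=1-P$. Since $h\ge\Omega Q/8$,

$$
Q(D+L)Q\le76L\,h/\Omega .\tag{8}
$$

If $A$ is empty, $H$ equals $h$ up to a constant, and we can proceed directly to Eq. (9).

**Coupling between $A$ and $S$.** Up to a constant,

$$
H=H_A(\lambda')+h-X-X^\dagger,\qquad X=\sum_{i\in A,\,k\in S}J_{ik}\,a_i^\dagger\tilde d_k ,
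$$

where $0\le\lambda'_i=\lambda_i+\sum_kJ_{ik}\alpha_k\le4Kx$.

By construction $PXP=0$, so $\langle\Psi|X|\Psi\rangle=\langle\Psi|XQ|\Psi\rangle+\langle\Psi|QXP|\Psi\rangle$. In each term we let $\tilde d_k$ or $\tilde d_k^\dagger$ act on $Q\Psi$, and $a_i$ or $a_i^\dagger$ on the other vector. The Cauchy–Schwarz inequality gives

$$
|\langle\Psi|X|\Psi\rangle|\le2K\,\|(\hat N_A+L)^{1/2}\Psi\|\;\|(D+L)^{1/2}Q\Psi\| .
$$

Together with Eq. (8), this yields

$$
X+X^\dagger\le\tfrac12h+\zeta(\hat N_A+L),\qquad\zeta=1216K^2L/x^2 .
$$

Let $E_A$ be the ground energy of $H_A(\lambda')$. Equation (3) applies to this Hamiltonian with $R\le4Kx^{2/3}$, so

$$
H-E_A\ge(1-\zeta)\big(H_A(\lambda')-E_A\big)+\tfrac12h-43776\,K^3L^2x^{-4/3}.
$$

The product of the two ground states has energy $E_A$. By min–max and Eq. (7), the gap of $H$ therefore satisfies

$$
\Delta(z)\ge\frac{g^2}{3200K^2Lx}-\frac{43776\,K^3L^2}{x^{4/3}}\ge\frac{g^2}{5000K^2Lx}\tag{9}
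$$

for all $z\in[x^3,2x^3]$.

**Return to the physical drive.** We apply Proposition 2 with $\ell_i=1$ on $S$, $\ell_i=0$ on $A$ and $s=x^3$. This gives

$$
\Delta(\lambda)\ge\frac{\lambda g^2}{25000K^2Lx^4}.
$$

The right-hand side has the form $2\gamma$ with $\gamma$ as in Eq. (2), and it defines the constant $c$.

### Proof of Proposition 4

We use the signature of stable quadratic forms [16]. Related convexity results for hard-core particles appear in Ref. [8].

A stable quadratic form $q$ with non-negative coefficients has at most one positive eigenvalue. Otherwise, for any vector $u$ with positive entries, there would be a real $u'$ that is $q$-orthogonal to $u$ and has $q(u')=q(u)$. Then $q(u+iu')=0$, contradicting stability.

Take a configuration $m$ of $N-1$ atoms, sites $k$ and $l$, and spectator variables $y_1,y_2$. By the Lie–Trotter formula and Hurwitz's theorem,

$$
q=\partial^m e^{-tH_{\rm BH}}(y_1+w_k)(y_2+w_l)\,w^m
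$$

is such a form. Its Hessian on $(y_1,y_2,w_k,w_l)$ is

$$
\begin{pmatrix}0&\rho&\mathbf b^T\\ \rho&0&\mathbf c^T\\ \mathbf b&\mathbf c&\mathsf M\end{pmatrix}.
$$

Up to positive factorials, $\rho$, the entries of $\mathbf b$ and $\mathbf c$, and the entries of $\mathsf M$ are matrix elements of $e^{-tH_{\rm BH}}$ with $N-1$, $N$ and $N+1$ atoms, respectively. By Perron–Frobenius, each is asymptotic to a positive multiple of $e^{-tE_{N'}}$, where $N'$ is its atom number.

For $k=l$ we keep only three variables. The determinant is then non-negative, which reads $\rho\,\mathsf M_{kk}\le2b_kc_k$. Letting $t\to\infty$ gives $\Delta_{\rm c}\ge0$, so the addition energies are non-decreasing.

For $k\ne l$, both the full determinant and $\det\mathsf M$ are non-positive. With $\mathsf Y=\mathbf b\mathbf c^T+\mathbf c\mathbf b^T$, the full determinant equals

$$
(b_kc_l-b_lc_k)^2-\rho^2\det\mathsf M+\rho\,{\rm tr}\big({\rm adj}(\mathsf M)\,\mathsf Y\big).
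$$

It follows that

$$
(b_kc_l-b_lc_k)^2\le\rho\,\big|{\rm tr}({\rm adj}(\mathsf M)\,\mathsf Y)\big|=O\big(e^{-t(4E_N+\Delta_{\rm c})}\big).
$$

Let $\Delta_N$ be the gap within the $N$-atom sector. We choose $m,k,l$ so that the ratio of a first excited state to the ground state differs on $m+e_k$ and $m+e_l$. The quantity $b_lc_k-b_kc_l$ is a positive multiple of a principal minor of $e^{-tH_{\rm BH}}$. By the expansion (6), it is at least a constant times $e^{-t(2E_N+\Delta_N)}$. Hence $\Delta_N\ge\Delta_{\rm c}/2$.

Now let $\mu_N\le\mu\le\mu_{N+1}$. Changing the atom number costs at least $\min\{\mu-\mu_N,\mu_{N+1}-\mu\}$, and $\Delta_{\rm c}/2$ is no smaller than this minimum. One-dimensional sectors, including the vacuum, have no excitations at fixed atom number. This proves the proposition.

### Proof of Theorem 1

**Choice of $\mu$.** By Eq. (3), each $A_j$ has at most $8KL$ addition energies in the interior of $I$. We exclude all $\mu$ within distance $g$ of these energies or of the endpoints of $I$. The excluded length is at most $2g(8KL^2+2)\le\eta\delta$. For every remaining $\mu$, Proposition 4 gives each $A_j$ a gap of at least $g$. Also $g\le1$, because $\delta\le2K$.

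**Gap.** Given an admissible configuration, we raise the drive on every blocked site to $\lambda$. The resulting Hamiltonian $H'$ has a gap of at least $2\gamma$ by Proposition 3. By Eq. (3), with $R\le2K$,

$$
\pm(H-H')\le\sum_{i\ {\rm blocked}}\big(W^{1/2}n_i+W^{-1/2}\big)\le W^{-1/2}\big(H'-E_0'+33K^2L\big).
$$

Equation (4) bounds the loss of gap by $67K^2L/\sqrt W\le\gamma$. This proves (a).

**Duration.** We use the standard integration by parts of the adiabatic theorem [17]. On each ramp, $H(\sigma)=H(0)+\sigma V$ with $0\le\sigma\le1$, and the domain is constant. The last bound in Eq. (3) gives

$$
\|V\Phi\|\le B\,\|(H-E_0+1)\Phi\|,\qquad B=CWKL .
$$

Let $\psi$ be the real normalised ground state, and let $\mathcal G$ be the inverse of $H-E_0$ on its orthogonal complement. Then $\psi'=-\mathcal GV\psi$ and

$$
\mathcal G'=-\mathcal G(V-E_0')\mathcal G-\mathcal G|\psi'\rangle\langle\psi|-|\psi\rangle\langle\psi'|\mathcal G ,
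$$

where primes now denote derivatives with respect to $\sigma$. We have $\|V\psi\|\le B$, $\|\mathcal G\|\le1/\gamma$ and $\|V\mathcal G\|\le2B/\gamma$. The vector $\xi=\mathcal G\psi'$ therefore satisfies $\|\xi\|+\|\xi'\|\le CB^2/\gamma^3$.

For a ramp of duration $\tau$, the propagator $\mathcal U$ generated by $\tau(H-E_0)$ obeys

$$
(\mathcal U^\dagger\psi)'=\frac{(\mathcal U^\dagger\xi)'-\mathcal U^\dagger\xi'}{i\tau}.
$$

Each ramp thus contributes an error of at most $CB^2/(\gamma^3\tau)$. The initial ground state is the vacuum, and the final Hamiltonian is $H_{\rm BH}-\mu\hat N$. Summing over the $3L$ ramps and inserting $W$ proves (b).

**Finite reservoir.** Couple site $i$ with tunnelling amplitude $\lambda_i/\sqrt M$ to a mode of energy $\mu$, with $M$ atoms in total. Up to a constant, this gives Eq. (1) with $a_i^\dagger$ in the drive replaced by $a_i^\dagger(1-\hat N/M)_+^{1/2}$. The subspace $\hat N\le M$ is invariant.

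Since $1-(1-y)_+^{1/2}\le\sqrt y$, the change $Y$ satisfies $\|Y\Phi\|\le2L\|(\hat N+1)\Phi\|/\sqrt M$. Operator monotonicity of the square root and Eq. (3) give

$$
\pm Y\le\frac{2L}{\sqrt M}\,(H-E_0+18KL).
$$

By Eq. (4), the gap remains at least $\gamma/2$ for the stated $M$. The bound on $V$ holds with a different constant, and the initial and final Hamiltonians are unchanged. This proves (c).

## Supplementary Information

### Doped fillings of the uniform chain

Let $\epsilon_i=0$, let $L$ be even and let $U\ge84J$. In the sector $N=mL$ with $m=1$ or $2$, the interaction equals $\frac U2m(m-1)L+\frac U2\sum_i(n_i-m)^2$.

For a bond $(i,k)$, put $y^2=\langle(n_i-m)^2+(n_k-m)^2\rangle$. We split the state according to whether $n_i=n_k=m$. The tunnelling operator has no matrix element within that subspace, and it maps it into the complement with norm $\sqrt{2m(m+1)}$. On the complement it is bounded by $n_i+n_k$. Hence

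$$
\langle a_i^\dagger a_k+{\rm h.c.}\rangle\le2\sqrt{2m(m+1)}\,y+5y^2 .
$$

Each bond receives at least $Uy^2/4$ of the interaction. Minimising over $y$ gives

$$
E_{mL}\ge\frac U2m(m-1)L-\frac{2m(m+1)J^2L}{U/4-5J}.
$$

Therefore $(E_L+E_{2L})/2\ge UL/2-JL/2$. A product of dimers $(|2,1\rangle+|1,2\rangle)/\sqrt2$ shows that $E_{3L/2}\le UL/2-JL$. Since the addition energies are non-decreasing,

$$
\frac L4\,(\mu_{2L}-\mu_{L+1})\ge\frac{E_L+E_{2L}}2-E_{3L/2}\ge\frac{JL}2 .
$$

Thus $\mu_{2L}-\mu_{L+1}\ge2J$. Finally, $\mu_{L+1}\ge\mu_1\ge-2J$ and $\mu_{2L}\le(E_{3L}-E_{2L})/L\le3U+4J$. Theorem 1 therefore applies to this interval with $K$ independent of $L$.
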